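\documentstyle[aps]{revtex}
\begin{document}
\title{Sharp Bounds for Transport Processes in Gas Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two inequalities are derived for the exact transport coefficients of the
Boltzmann equation. They apply to mixtures of atomic gases with any number of
components, any masses and any composition. The viscosity lies between the
first Chapman--Cowling formula and $256/(75\pi)\simeq1.0865$ times that formula.
The thermal conductivity at uniform composition is at most $9/8$ times the
conductivity reached once thermal diffusion is complete. Both results hold for
hard spheres and for wider classes of cross-sections, which need not be power
laws. Neither constant can be lowered. For softer interactions the optimal
replacement of $9/8$ is found as well. A bound on the thermal diffusion factor
follows.
\end{abstract}

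\section{Introduction}
Predictions of transport in dilute gas mixtures follow two main routes. One
leads to short mixing rules, based on the free motion between collisions. In
this way Hens and de Hemptinne \cite{hens} obtained the viscosity and the
thermal conductivity of binary hard sphere mixtures. Two quantities were fitted
for each pair of gases. The first corrects the heterogeneous diameter. The
second expresses how far thermal diffusion has progressed during a conductivity
measurement. Such rules carry no estimate of their own error.

The other route solves the linearized Boltzmann equation in Sonine polynomials
\cite{chapman,hirsch}. It has been followed to very high order for hard spheres
\cite{tipton} and applied to {\it ab initio} potentials \cite{sharipov}. The
results are accurate, but each concerns one particular mixture, and truncation
bounds the viscosity and the conductivity from below only. Methods for upper
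bounds exist \cite{jensen}, and so do constructive spectral gap estimates for
mixtures \cite{briant}. To our knowledge they have not provided optimal
constants valid for all masses and compositions.

One limiting case is solved exactly. It is the Lorentz gas, where light atoms
move among scatterers at rest \cite{chapman}. For hard spheres, its viscosity
$\eta$ is $256/(75\pi)$ times the first approximation $\eta_1$. Its conductivity
at uniform composition $\lambda_0$ is $9/8$ times the stationary conductivity
$\lambda_\infty$. These values follow from the classical solution, which has
long served as a guide to the size of such corrections. We prove that no hard
sphere mixture exceeds them:
\begin{equation}
\eta_1\le\eta\le{256\over75\pi}\,\eta_1,\qquad\qquad
\lambda_\infty\le\lambda_0\le{9\over8}\,\lambda_\infty .
\label{main}
\end{equation}
The first inequality gives a mixing rule with no fitted parameter and a
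guaranteed error. The second limits the whole effect that the second parameter
of \cite{hens} is meant to describe.

Section II sets out the variational formulation and the assumptions on the
cross-sections. In section III the inequalities are established for one pair of
components, extended to arbitrary mixtures and shown to be optimal.

\section{Mixtures near equilibrium}
We consider finitely many components with masses $m_i$ and densities $n_i>0$ at
temperature $T$. The velocity ${\bf v}$ of an atom of sort $i$ is measured in
units of $(k_BT/m_i)^{1/2}$. At equilibrium it is then a standard Gaussian
vector. Equilibrium averages are written $\langle\cdots\rangle$. The perturbed
distribution is the Maxwellian multiplied by $1+\phi_i({\bf v})$.

\subsection{The entropy production}
Let atoms of sorts $i$ and $j$ have reduced velocities ${\bf v}$ and ${\bf w}$.
Centre of mass and relative variables are defined by
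\begin{equation}
{\bf v}=c\,{\bf G}+s\,{\bf g},\qquad {\bf w}=s\,{\bf G}-c\,{\bf g},\qquad
c^2={m_i\over m_i+m_j},\qquad s^2={m_j\over m_i+m_j}.
\label{rot}
\end{equation}
The transformation is orthogonal, so ${\bf G}$ and ${\bf g}$ are independent
standard Gaussian vectors. A collision turns ${\bf g}$ through an angle
$\vartheta$. It conserves ${\bf G}$ and the reduced collision energy $x=g^2/2$.
With differential cross-section $\sigma$, reduced mass $\mu$ and Legendre
polynomials $P_l$, we write
\begin{equation}
Q_l(x)=\int[1-P_l(\cos\vartheta)]\,\sigma\,do,\qquad\qquad
\nu_l(x)=\sqrt{2k_BTx/\mu}\;Q_l(x).
\end{equation}
The pair indices are omitted when no confusion can arise.

Put $\Phi=\phi_i({\bf v})+\phi_j({\bf w})$, and let $\Phi'$ be its value after
the collision. The entropy production per unit volume is $k_B{\cal E}$, where
\cite{chapman,hirsch}
\begin{equation}
{\cal E}(\phi)={1\over2}\sum_{i,j}n_in_j\,{\cal E}_{ij}(\phi),\qquad
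{\cal E}_{ij}={1\over2}\Bigl\langle\sqrt{2k_BTx/\mu}
\int(\Phi'-\Phi)^2\sigma\,do\Bigr\rangle .
\label{E}
\end{equation}

We expand $\Phi$ as a sum of terms $H({\bf G})Y({\bf g})f(x)$. Here $H$ runs
over orthonormal Hermite polynomials, of degree $N$, and $Y$ over orthonormal
homogeneous harmonic polynomials, of degree $l$. Averaging $Y$ over the azimuth
of the deflection multiplies it by $P_l(\cos\vartheta)$. Hence the terms
contribute separately, and those with $l=0$ drop out:
\begin{equation}
{\cal E}_{ij}=\sum_{H,Y\;(l\ge1)}\langle\nu_lf^2\rangle_l,\qquad\qquad
\langle F\rangle_l={1\over\Gamma(l+3/2)}\int_0^\infty F(x)\,x^{l+1/2}e^{-x}dx .
\label{blocks}
\end{equation}

The Hermite degree is the eigenvalue of
${\cal N}_v=-\Delta_v+{\bf v}\cdot\nabla_v$. Orthogonality of (\ref{rot}) gives
\begin{equation}
{\cal N}_v+{\cal N}_w={\cal N}_G+{\cal N}_g .
\label{number}
\end{equation}
This oscillator structure is well known in kinetic theory \cite{kumar,karlin}.
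It provides a rule for moments. A Hermite polynomial in $({\bf G},{\bf g})$ is a
sum of products of Hermite polynomials in ${\bf v}$ and ${\bf w}$, with the same
total degree. Averaging over ${\bf w}$ keeps the products of degree zero in
${\bf w}$. The result is therefore the Hermite polynomial in ${\bf v}$ whose
leading terms are found by putting ${\bf G}=c{\bf v}$, ${\bf g}=s{\bf v}$. For
the average over ${\bf v}$ one puts ${\bf G}=s{\bf w}$, ${\bf g}=-c{\bf w}$.

\subsection{Variational expressions}
The reduced shear stress, the drift velocity and the reduced heat flow of
component $i$ are
\begin{equation}
\tau_i=\langle v_yv_z\phi_i\rangle,\qquad
u_i=\sqrt{k_BT/m_i}\,\langle v_z\phi_i\rangle,\qquad
q_i={1\over2}\langle v_z(v^2-5)\phi_i\rangle .
\end{equation}
The total heat flow, not counting convected enthalpy, is $k_BTJ$ with
$J=\sum_in_i(k_BT/m_i)^{1/2}q_i$. At uniform total pressure, with partial
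pressures $p_i$, the Chapman--Enskog perturbation maximizes
\begin{equation}
-2J\,\partial_z\ln T-2\sum_in_iu_i\,\partial_z\ln p_i-{\cal E}(\phi).
\label{forces}
\end{equation}
While the composition is uniform the second term is absent. In the stationary
state of a closed cell all $u_i$ vanish, and the gradients of the $p_i$ are the
Lagrange multipliers of these constraints. There are thus two conductivities
\cite{muck}. Together with the viscosity they are given by the standard maximum
principle \cite{hirsch}:
\begin{equation}
\eta=k_BT\sup_\phi\Bigl[2\sum_in_i\tau_i-{\cal E}\Bigr],\qquad
\lambda_0=k_B\sup_\phi\,[2J-{\cal E}],\qquad
\lambda_\infty=k_B\sup_{\phi:\;{\rm all}\;u_i=0}[2J-{\cal E}].
\label{var}
\end{equation}
By scaling $\phi$, the expression $2J-{\cal E}$ may be replaced by
$J^2/{\cal E}$, and likewise for $\eta$.

The suprema run over polynomials of all degrees. ``Exact'' therefore means of
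infinite Sonine order. For hard spheres, ${\cal E}$ is bounded by a multiple of
$\sum_i\langle(1+v)\phi_i^2\rangle$. Polynomials are dense in that norm, so
admitting other trial functions changes nothing.

The form ${\cal E}$ is invariant under rotations and inversion. It does not
couple different spherical harmonics of ${\bf v}$. For viscosity we may
accordingly take $\phi_i$ to be $v_yv_z$ times a polynomial in $v^2$. For
conduction we may take $\phi_i$ odd.

\subsection{Cross-sections}
We suppose that for $l\ge1$ the rates $\nu_l$ are positive and continuously
differentiable, and that (\ref{blocks}) is finite for polynomials. Their
logarithmic slopes are written $\delta_l=x\nu_l'/\nu_l$. The conditions below
are to hold for every pair and every $x>0$.

The numerical constant for viscosity will be obtained under the conditions
\begin{equation}
0\le\delta_1\le1/2,\qquad|\delta_2|\le1/2,\qquad Q_3\ge Q_1 .
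\label{condV}
\end{equation}
Since $Q_3-Q_1={5\over2}\int\cos\vartheta\sin^2\vartheta\,\sigma\,do$, the last
one holds whenever $\sigma(\vartheta)\ge\sigma(\pi-\vartheta)$ for acute angles.

For conduction we assume instead that, for some number $0<\gamma<1$,
\begin{equation}
-\gamma(1-\gamma)\le\delta_1\le\gamma,\qquad\qquad
\delta_l^2\le l\gamma\quad(l\ge2).
\label{condH}
\end{equation}
The second inequality then holds for $l=1$ too.

Hard spheres have $Q_l=\pi d_{ij}^2$ and $\delta_l=1/2$. They satisfy
(\ref{condV}), and (\ref{condH}) with $\gamma=1/2$, whether or not the diameters
are additive. A repulsive potential $r^{-p}$ has $\delta_l=1/2-2/p$ and satisfies
(\ref{condH}) with $\gamma=1/2$ for all $p\ge8/3$. Different pairs may obey
different laws.

\section{Transport coefficients}
The composition enters (\ref{E}) only through the positive weights $n_in_j$. An
inequality valid for each ${\cal E}_{ij}$, with a constant independent of the
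masses, is therefore valid for every mixture. We first derive two such
inequalities.

\subsection{Single pair of components}
The case $i=j$ is included throughout.

\subsubsection{Viscosity}
We look for a lower bound on ${\cal E}_{ij}$ at given $\tau_i$ and $\tau_j$. With
$S=G_yg_z+G_zg_y$, the rule for moments gives
\begin{equation}
\langle\Phi\,g_yg_z\rangle=s^2\tau_i+c^2\tau_j,\qquad\qquad
\langle\Phi S\rangle=2cs\,(\tau_i-\tau_j).
\label{mom}
\end{equation}
For any two rates $\Omega_1,\Omega_2$ let
\begin{equation}
{\cal F}_{ij}[\Omega_1,\Omega_2]=2c^2s^2\,\Omega_1(\tau_i-\tau_j)^2
+\Omega_2\,(s^2\tau_i+c^2\tau_j)^2 .
\label{F}
\end{equation}
In the first approximation, $\phi_i=\tau_iv_yv_z$, the part of $\Phi$ with
$l\ge1$ is $cs(\tau_i-\tau_j)S+(s^2\tau_i+c^2\tau_j)g_yg_z$. In that case
\begin{equation}
{\cal E}_{ij}={\cal F}_{ij}[\Omega_1^+,\Omega_2^+],\qquad\qquad
\Omega_l^+=\langle\nu_l\rangle_l .
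\label{first}
\end{equation}

Now let $\phi$ be of any degree. By (\ref{mom}) and the Schwarz inequality, the
terms of (\ref{blocks}) with $N=0$ contribute at least
$(s^2\tau_i+c^2\tau_j)^2/\langle1/\nu_2\rangle_2$. The same argument applied to
$S$ would lead, for hard spheres, to the larger constant $32/(9\pi)$. It can be
improved because the part of $\Phi$ with $N=1$ is a gradient in ${\bf g}$.
Writing $\langle\cdots\rangle_G$ for the average over ${\bf G}$, Gaussian
integration by parts shows that this part equals
\begin{equation}
{\bf G}\cdot\langle\nabla_G\Phi\rangle_G
={\bf G}\cdot\nabla_g\Bigl\langle{c\over s}\,\phi_i({\bf v})
-{s\over c}\,\phi_j({\bf w})\Bigr\rangle_G
={\bf G}\cdot\nabla_g[\,g_yg_zf(x)\,].
\label{grad}
\end{equation}
Here $f$ is a polynomial, and the last form follows from rotational invariance.

Expression (\ref{grad}) equals $SF+Zf'$, where
\begin{equation}
F=f+{2\over5}xf',\qquad\qquad
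Z=({\bf G}\cdot{\bf g})\,g_yg_z-{1\over5}g^2S .
\end{equation}
The polynomials $S$ and $Z$ are harmonic in ${\bf g}$, with $l=1$ and $l=3$.
Averaged over ${\bf G}$ and over the direction of ${\bf g}$, their squares are
$2g^2/3$ and $g^6/25$. The terms with $N=1$ thus contribute $2X$ to
${\cal E}_{ij}$, where
\begin{equation}
X=\Bigl\langle\nu_1F^2+{6\over25}\,\nu_3\,x^2f'^2\Bigr\rangle_1 .
\end{equation}
Moreover, (\ref{mom}) gives $\langle F\rangle_1=cs(\tau_i-\tau_j)$.

We introduce the functions
\begin{equation}
r(x)=1+{x-2\over8}\,e^{-x/4},\qquad\qquad k(x)={x^2\over96}\,e^{-x/2}.
\end{equation}
For every polynomial $f$,
\begin{equation}
\langle F\rangle_1=\Bigl\langle rF-{x^2\over20}\,e^{-x/4}f'\Bigr\rangle_1 .
\label{flow}
\end{equation}
Indeed, the difference of the two integrands, multiplied by $x^{3/2}e^{-x}$, is
the derivative of ${1\over10}x^{5/2}e^{-5x/4}f$. This step amounts to adding a
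flow without divergence, as in Thomson's principle; see \cite{shapira,gaspard}
for that idea in lattice models of transport. The Schwarz inequality applied to
(\ref{flow}) gives
$\langle F\rangle_1^2\le X\langle r^2/\nu_1+k/\nu_3\rangle_1$. Discarding the
non-negative terms with $N\ge2$, we obtain
\begin{equation}
{\cal E}_{ij}\ge{\cal F}_{ij}[\Omega_1^-,\Omega_2^-],\qquad
\Omega_1^-=\Bigl\langle{r^2\over\nu_1}+{k\over\nu_3}\Bigr\rangle_1^{-1},\qquad
\Omega_2^-=\Bigl\langle{1\over\nu_2}\Bigr\rangle_2^{-1}.
\label{pairV}
\end{equation}
Conditions (\ref{condV}) have not been used so far. They now serve to compare
$\Omega_l^+$ with $\Omega_l^-$.

Let $\rho$ be a positive function. The product
$\langle\nu\rangle_l\langle\rho/\nu\rangle_l$ is an integral over $x_1<x_2$, with
a positive weight independent of $\nu$, of
\begin{equation}
\rho(x_1)\,t+\rho(x_2)/t,\qquad\qquad t=\nu(x_2)/\nu(x_1).
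\label{sym}
\end{equation}
Put $t_*=(x_2/x_1)^{1/2}$, the value of $t$ for hard spheres. For $\nu=\nu_2$ we
have $1/t_*\le t\le t_*$. With $\rho=1$, expression (\ref{sym}) is then at most
its value at $t_*$. Hence
\begin{equation}
{\Omega_2^+\over\Omega_2^-}\le\langle x^{1/2}\rangle_2\langle x^{-1/2}\rangle_2
={\Gamma(4)\Gamma(3)\over\Gamma(7/2)^2}={256\over75\pi}.
\label{ratio2}
\end{equation}

For $\nu=\nu_1$ we have $1\le t\le t_*$, and we take $\rho=r^2+k$. Replacing $t$
by $t_*$ changes (\ref{sym}) by $(t_*-t)[\rho(x_1)-\rho(x_2)/(tt_*)]$. This is
non-negative if $\rho/\sqrt x$ decreases, that is if $x\rho'\le\rho/2$. To verify
the latter, note that $r\ge3/4$. The function $xr'=x(6-x)e^{-x/4}/32$ has its
maximum at $x=2$, where it equals $e^{-1/2}/4<1/6$. Consequently
\begin{equation}
{r^2\over2}-x(r^2)'\ge r\Bigl({r\over2}-{1\over3}\Bigr)\ge{1\over32},\qquad\qquad
xk'-{k\over2}={x^2(3-x)\over192}\,e^{-x/2}\le{1\over48},
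\end{equation}
and $x\rho'<\rho/2$ follows. Using also $\nu_3\ge\nu_1$, we find
\begin{equation}
{\Omega_1^+\over\Omega_1^-}\le
\langle x^{1/2}\rangle_1\langle\rho\,x^{-1/2}\rangle_1
={32\over9\pi}\int_0^\infty\rho\,xe^{-x}dx
={32\over9\pi}\Bigl(1-{8\over125}+{1\over108}+{1\over81}\Bigr).
\end{equation}
The last bracket is less than $24/25$, and
${32\over9\pi}\cdot{24\over25}={256\over75\pi}$. With (\ref{pairV}) and
(\ref{ratio2}) this yields, under (\ref{condV}),
\begin{equation}
{\cal E}_{ij}\ge{75\pi\over256}\,{\cal F}_{ij}[\Omega_1^+,\Omega_2^+].
\label{pairV2}
\end{equation}

\subsubsection{Thermal conduction}
We now assume (\ref{condH}). The aim is to remove the drift from a perturbation,
keeping its heat flow and raising its entropy production as little as possible.
The operation must act on each component without reference to its collision
partner. We use the constants
\begin{equation}
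a={5\over2},\quad b=a-\gamma,\quad\zeta=1-\gamma,\quad
\theta={\gamma\zeta\over a},\quad M=a+\zeta b,\quad R=M-\gamma=b(1+\zeta),
\end{equation}
and
\begin{equation}
K_\gamma=1+{\gamma^2\over b}={a(1-\theta)\over b}.
\end{equation}

On odd polynomials the operator ${\cal K}=({\cal N}_v-1)/2$ has eigenvalues
$0,1,2,\ldots$ The drift belongs to the eigenvalue 0 and the heat flow to the
eigenvalue 1. Since $0<\theta<1$, we may define
\begin{equation}
\psi_i=({\cal K}-\theta)^{-1}\phi_i,\qquad\qquad
\hat\phi_i=(1-\theta)\,{\cal K}\psi_i .
\label{filter}
\end{equation}
These are again odd polynomials, and
\begin{equation}
u_i(\hat\phi)=0,\qquad\qquad q_i(\hat\phi)=q_i(\phi).
\label{keep}
\end{equation}
The map is chosen so as to carry the solution at uniform composition into a
multiple of the stationary one for a Lorentz gas with $\nu_1\propto x^\gamma$.

Let $HYf$ be a term with $l\ge1$ in the expansion of
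$\psi_i({\bf v})+\psi_j({\bf w})$. By (\ref{number}), applying ${\cal K}$ to both
components replaces $f$ by
\begin{equation}
h=-xf''-\Bigl(l+{3\over2}-x\Bigr)f'+\kappa f,\qquad\qquad
\kappa={N+l-1\over2}.
\label{h}
\end{equation}
Because $N+l$ is odd, $\kappa$ is a non-negative integer. It vanishes only for
$N=0$, $l=1$. The corresponding radial functions for $\phi$ and $\hat\phi$ are
$h-\theta f$ and $(1-\theta)h$.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm with weight
$\omega=\nu_l\,x^{l+1/2}e^{-x}$. Expanding the square gives
\begin{equation}
K_\gamma\|h-\theta f\|^2-(1-\theta)^2\|h\|^2={\gamma K_\gamma\over a^2}\,I,
\qquad I=M\|h\|^2-2a\zeta\,(h,f)+\gamma\zeta^2\|f\|^2 .
\label{I}
\end{equation}
We show that $I\ge0$. By (\ref{condH}), $\omega$ is $O(x^{1/2})$ at the origin
and decays exponentially at infinity. The integrals below therefore converge and
the boundary terms vanish.

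Suppose first that $\kappa\ge1$, and put $t=3\gamma/10$. We integrate $(h,f)$ by
parts and add the vanishing integral of $t(\omega f^2)'$. This gives
\begin{equation}
(h,f)-(\kappa-t)\|f\|^2=\int_0^\infty\omega\Bigl[xf'^2+(\delta_l+2t)ff'
+t\Bigl(l+{1\over2}+\delta_l\Bigr){f^2\over x}\Bigr]dx .
\end{equation}
The discriminant of the bracket is $\delta_l^2-4t(l+1/2-t)$. It is negative,
since $\delta_l^2\le l\gamma$ and $t<1/2$. Thus $(h,f)\ge(1-t)\|f\|^2$. By the
Schwarz inequality $\|f\|\le\|h\|/(1-t)$, and so $(h,f)\le\|h\|^2/(1-t)$. On the
other hand $M\le5$, whence
\begin{equation}
1-{2a\zeta\over M}={\gamma(3/2+\gamma)\over M}\ge t .
\end{equation}
It follows that $2a\zeta(h,f)\le M\|h\|^2$, and $I\ge0$.

There remains the case $\kappa=0$, $l=1$, which determines the constant. Put
$y=f'$ and
\begin{equation}
U=\zeta f-xy,\qquad V=h-\zeta f+by,\qquad W=xy\,[(Mb-Rx)y+2\zeta bf].
\end{equation}
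From $xy'=-h-(a-x)y$ and $(x\omega)'=(a+\delta_1-x)\omega$ we get
\begin{equation}
{(\omega W)'\over\omega}=(Mb-Rx)[(\delta_1-a+x)y^2-2yh]-Rxy^2
+2\zeta b\,(\delta_1yf-hf+xy^2).
\label{W}
\end{equation}
The integrand of $I$ then obeys the identity
\begin{eqnarray}
Mh^2-2a\zeta hf+\gamma\zeta^2f^2&=&{(\omega W)'\over\omega}
+\gamma V^2+R(U+V)^2\nonumber\\
&&+\,b(\gamma-\delta_1)\,[\,2yU+(M+\gamma x)y^2\,].
\label{squares}
\end{eqnarray}
To check it, observe that the coefficient of $\delta_1$ in (\ref{W}) is
$b[2yU+(M+\gamma x)y^2]$. The slope therefore cancels, and we may set
$\delta_1=\gamma$. As $U+V=h+(b-x)y$, the coefficients of $h^2$, $hf$ and $f^2$
on the right are $\gamma+R$, $-2\zeta(b+\gamma)$ and $\gamma\zeta^2$, as
required. Those of $yh$ and $yf$ vanish. That of $y^2$ is
\[
(Mb-Rx)(x-b)+(2\zeta b-R)x+\gamma b^2+R(x-b)^2
=\gamma b(x-b)-\gamma bx+\gamma b^2=0 .
\]

Completing the squares in $V$ and in $y$ gives
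\begin{equation}
\gamma V^2+R(U+V)^2\ge{\gamma R\over M}\,U^2,\qquad\qquad
2yU+(M+\gamma x)y^2\ge-{U^2\over M}.
\end{equation}
We insert these in (\ref{squares}), using $\delta_1\le\gamma$, and integrate:
\begin{equation}
I\ge{b\over M}\int_0^\infty\omega\,[\,\delta_1+\gamma(1-\gamma)\,]\,U^2dx\ge0 .
\end{equation}
Hence (\ref{I}) is non-negative for every term of (\ref{blocks}). Summing the
terms, we conclude that for any mass ratio
\begin{equation}
{\cal E}_{ij}(\hat\phi)\le K_\gamma\,{\cal E}_{ij}(\phi).
\label{pairH}
\end{equation}

\subsection{Mixtures of atomic gases}

\subsubsection{Viscosity}
Given two rates for each pair, define
\begin{equation}
\eta[\Omega_1,\Omega_2]=k_BT\sup_{\{\tau_i\}}\Bigl[2\sum_in_i\tau_i
-{1\over2}\sum_{i,j}n_in_j\,{\cal F}_{ij}[\Omega_1,\Omega_2]\Bigr].
\label{rule}
\end{equation}
This requires the solution of one linear equation per component. For two
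components $(i,j)=(A,B)$ the result is
\begin{equation}
\eta[\Omega_1,\Omega_2]=k_BT\,
{n_A^2C_{BB}+n_B^2C_{AA}-2n_An_BC_{AB}\over C_{AA}C_{BB}-C_{AB}^2},
\end{equation}
with
\begin{eqnarray}
C_{AA}&=&n_A^2\Omega_2^{AA}/2+n_An_B\,(2c^2s^2\Omega_1^{AB}+s^4\Omega_2^{AB}),
\nonumber\\
C_{BB}&=&n_B^2\Omega_2^{BB}/2+n_An_B\,(2c^2s^2\Omega_1^{AB}+c^4\Omega_2^{AB}),\\
C_{AB}&=&n_An_B\,c^2s^2\,(\Omega_2^{AB}-2\Omega_1^{AB}).\nonumber
\end{eqnarray}

By (\ref{first}), $\eta[\Omega_1^+,\Omega_2^+]$ is the first Chapman--Cowling
approximation $\eta_1$, the familiar lower bound. Inserting (\ref{pairV}) in
(\ref{var}) shows that the same formula also supplies an upper bound, without any
condition on the slopes:
\begin{equation}
\eta[\Omega_1^+,\Omega_2^+]\le\eta\le\eta[\Omega_1^-,\Omega_2^-].
\label{bracket}
\end{equation}
Inserting (\ref{pairV2}) instead and rescaling the $\tau_i$, we find that
{\it every mixture satisfying (\ref{condV}) obeys}
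\begin{equation}
\eta_1\le\eta\le{256\over75\pi}\,\eta_1 .
\label{resV}
\end{equation}
In particular, the rule $\eta\simeq512\,\eta_1/(256+75\pi)$ is always within
$4.2\%$ of the exact value.

The result also determines how far the rule of \cite{hens} can be trusted. For
hard spheres
\begin{equation}
\Omega_1^+={8\over3}\,d_{ij}^2\sqrt{2\pi k_BT/\mu},\qquad\qquad
\Omega_2^+={6\over5}\,\Omega_1^+ .
\end{equation}
If $\Omega_1^+$ is replaced by $\Omega_2^+/2={3\over5}\Omega_1^+$, the cross terms
in (\ref{F}) cancel and (\ref{rule}) becomes
\begin{equation}
\eta_H=k_BT\sum_in_i\Bigl(\sum_j{n_jm_j\over m_i+m_j}\,
\Omega_2^{+\,ij}\Bigr)^{-1}.
\end{equation}
For two components this is equation (27) of \cite{hens}, before the diameter is
adjusted. Since (\ref{rule}) is non-increasing in the rates and homogeneous of
degree $-1$, we have $\eta_1\le\eta_H\le{5\over3}\eta_1$. Therefore
$3/5\le\eta/\eta_H\le256/(75\pi)$.

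\subsubsection{Diffusion and thermal conduction}
Let $\phi$ be any odd trial function for $\lambda_0$. By (\ref{keep}),
$\hat\phi/K_\gamma$ is admissible for $\lambda_\infty$. By (\ref{pairH}) and
(\ref{E}),
\begin{equation}
2J(\hat\phi/K_\gamma)-{\cal E}(\hat\phi/K_\gamma)
\ge{1\over K_\gamma}\,[\,2J(\phi)-{\cal E}(\phi)\,].
\end{equation}
We take the supremum over $\phi$. The inequality $\lambda_\infty\le\lambda_0$ is
immediate from (\ref{var}). Thus {\it every mixture satisfying (\ref{condH})
obeys}
\begin{equation}
\lambda_\infty\le\lambda_0\le
\Bigl(1+{2\gamma^2\over5-2\gamma}\Bigr)\lambda_\infty .
\label{resH}
\end{equation}
For $\gamma=1/2$ the factor is $9/8$, which completes the proof of (\ref{main}).
Other cases are listed in table \ref{values}. The map (\ref{filter}) does not
raise the degree, so (\ref{resH}) also holds at each finite Sonine order.

Suppose that the composition gradients have reached a common fraction, between 0
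and 1, of their stationary values. By linearity the apparent conductivity is then
a weighted mean of $\lambda_0$ and $\lambda_\infty$. For hard spheres, such
incomplete separation cannot raise it more than $12.5\%$ above the stationary
value.

For a binary mixture, the diffusion coefficient $D$ and the thermal diffusion
factor $\alpha_T$ are defined by
\begin{equation}
u_A-u_B=-D\,[\,\partial_z\ln(n_A/n_B)+\alpha_T\,\partial_z\ln T\,].
\end{equation}
With $n=n_A+n_B$, the force conjugate to $u_A-u_B$ in (\ref{forces}) is
$-(n_An_B/n)\,\partial_z\ln(n_A/n_B)$. Onsager's symmetry then gives the known
relation $\lambda_0-\lambda_\infty=k_B(n_An_B/n)D\alpha_T^2$. Inequality
(\ref{resH}) is therefore equivalent to
\begin{equation}
\alpha_T^2\le{2\gamma^2\over5-2\gamma}\;{n\,\lambda_\infty\over k_B\,n_An_B\,D}.
\label{soret}
\end{equation}
This connects three measurable coefficients without involving the masses or the
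diameters. The degree of coupling of Kedem and Caplan \cite{kedem} is here
$(1-\lambda_\infty/\lambda_0)^{1/2}$ in magnitude. The second law allows it to
approach 1. For $\gamma=1/2$ the collisions restrict it to at most $1/3$.

\subsubsection{The Lorentz limit}
It remains to show that mixtures with finite masses approach the constants. We
choose units with $k_B=T=1$ and let $\varepsilon\to0$ in the family
\begin{equation}
m_A=1/\varepsilon,\quad n_A=\varepsilon,\quad d_{AA}=2-\varepsilon;\qquad
m_B=n_B=1,\quad d_{BB}=\varepsilon;\qquad d_{AB}=1 .
\end{equation}
Scattering is isotropic, with $Q_l=\pi d_{ij}^2\,x^{\gamma-1/2}$. Conditions
(\ref{condH}) hold, and for $\gamma=1/2$ the atoms are hard spheres with additive
diameters. For the pair $(i,j)=(B,A)$ we have $c^2/s^2=\varepsilon$ and
$\nu_l=\nu_*x^\gamma/s$, where $\nu_*=\sqrt2\,\pi$. The rates for the pairs $BB$
and $AA$ are of exact orders $\varepsilon^2x^\gamma$ and
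$\varepsilon^{1/2}x^\gamma$.

Take $\phi_A=0$ and $\phi_B=Y({\bf v})f(v^2/2)$, with $f$ a fixed polynomial and
$Y=v_yv_z$ or $v_z$. For the unlike pair, the coefficients of the polynomial
$\Phi$ tend to those of $\phi_B({\bf g})$. Hence
${\cal E}/\varepsilon\to\nu_*\langle x^\gamma f^2\rangle_l$. We pass to the limit
in (\ref{var}) and then optimize $f$. Completeness of the Laguerre polynomials
gives
\begin{equation}
\liminf\,\varepsilon\nu_*\eta\ge\langle x^{-\gamma}\rangle_2,\qquad\qquad
\liminf\,\varepsilon\nu_*\lambda_0\ge\langle(x-a)^2x^{-\gamma}\rangle_1 .
\label{lower}
\end{equation}

For $\eta_1$, note that $\sum_in_i\tau_i=(s^2\tau_B+c^2\tau_A)/s^2$. Keeping only
the $\Omega_2$ term of the unlike pair in (\ref{rule}), we get
\begin{equation}
\limsup\,\varepsilon\nu_*\eta_1\le1/\langle x^\gamma\rangle_2 .
\end{equation}
For $\gamma=1/2$, comparison with (\ref{lower}), (\ref{ratio2}) and (\ref{resV})
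shows that $\eta/\eta_1\to256/(75\pi)$.

For $\lambda_\infty$ the heat carried by the heavy atoms must be controlled. The
Hermite polynomial $\chi=g_z\,{\bf G}\cdot{\bf g}-G_zg^2/3$ has $l=2$ and
$\langle\chi^2\rangle=10/3$. For the pair $AA$, the rule for moments gives
$\langle\Phi\chi\rangle=(2\sqrt2/3)\,q_A$. By the Schwarz inequality and
${\cal E}_{AA}\le2{\cal E}/\varepsilon^2$,
\begin{equation}
q_A^2\le{15\over4}\,\langle1/\nu_2^{AA}\rangle_2\,{\cal E}_{AA}
\le O(\varepsilon^{-5/2})\,{\cal E}.
\end{equation}
When both drifts vanish, the unlike pair has $\langle\Phi g_z\rangle=0$. The same
rule then gives $\langle\Phi g_z(x-b)\rangle=s^3q_B-c^3q_A$, so that
\begin{equation}
(s^3q_B-c^3q_A)^2\le{s\over\varepsilon\nu_*}\,
\langle(x-b)^2x^{-\gamma}\rangle_1\,{\cal E}.
\end{equation}
Now $J=q_B+\varepsilon^{3/2}q_A=s^{-3}(s^3q_B-c^3q_A)+2\varepsilon^{3/2}q_A$. The
last term is $O(\varepsilon^{1/4})\,{\cal E}^{1/2}$, uniformly in $\phi$.
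Therefore
\begin{equation}
\limsup\,\varepsilon\nu_*\lambda_\infty\le\langle(x-b)^2x^{-\gamma}\rangle_1 .
\label{upper}
\end{equation}
The weight $x^{3/2-\gamma}e^{-x}$ has mean $b$ and variance $b$. The conductivity
bounds (\ref{lower}) and (\ref{upper}) are thus in the ratio
$(b+\gamma^2)/b=K_\gamma$. With (\ref{resH}) this proves
$\lambda_0/\lambda_\infty\to K_\gamma$. None of the constants in (\ref{resV}),
(\ref{resH}) and (\ref{soret}) can be lowered.

\section{Conclusion}
Among hard sphere mixtures, the Lorentz gas is the extreme case in two respects.
It has the largest correction to the first viscosity formula, and the strongest
coupling between heat flow and diffusion. The same holds in the wider classes
(\ref{condV}) and (\ref{condH}) respectively. The first property comes from the
gradient form of the coupling to the centre of mass. The second comes from a map
that removes the drift of each component at a cost bounded independently of its
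partners.

The results concern the Boltzmann equation for atomic gases, to first order in
the gradients. For one specified mixture, a Sonine computation of high order
remains the way to obtain many digits. The present bounds hold for all mixtures
in the stated classes at once.

We do not assert that potentials with an attractive well satisfy the slope
conditions, although (\ref{bracket}) does not need them. Some restriction is
necessary for (\ref{resH}). In a Lorentz gas, $\lambda_0/\lambda_\infty$ becomes
arbitrarily large when $1/\nu_1$ is concentrated near one energy $x\ne5/2$. This
is the mechanism described by Mahan and Sofo for thermoelectric solids
\cite{mahan}.

\begin{table}
\caption{Upper bound (\protect\ref{resH}) on $\lambda_0/\lambda_\infty$ for
repulsive potentials $r^{-p}$ (the exponent may depend on the pair; $p=\infty$
denotes hard spheres)}
\label{values}
\begin{tabular}{ccc}
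Range of the exponents & $\gamma$ & $K_\gamma$ \\
\hline
$4\le p\le8$ & $1/4$ & $37/36$ \\
$4\le p\le12$ & $1/3$ & $41/39$ \\
$8/3\le p\le\infty$ & $1/2$ & $9/8$ \\
\end{tabular}
\end{table}

\end{document}
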